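\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Idem}{\operatorname{Idem}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\Hm}{H_{2\setminus 1}}

\begin{document}
\title[The number of idempotent deformations]{The number of idempotent deformations\\ of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}
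\maketitle

\section{Introduction}

Many natural constructions replace a group by another group mapping to it, and change nothing further when they are repeated. The subgroup generated by the involutions is one of them, and the universal central extension of the largest perfect subgroup is another. Formally, such a construction is an {\bf idempotent functor}. This is a functor $\phi:\text{Groups}\ra\text{Groups}$ together with a natural transformation $\epsilon:\phi\ra\text{id}$ such that $\epsilon_{\phi(G)}$ and $\phi(\epsilon_G)$ are always isomorphisms. These functors are the algebraic counterpart of cellular approximations of spaces, see~\cite{CDFS, FGS, FM, RoSc}. We are interested in the groups they produce out of a given group $G$.

\begin{Def}
$\Idem^n(G)$ is the collection of isomorphism classes of the groups $\phi_1\cdots\phi_n(G)$, where the $\phi_i$ are idempotent functors. We put $\Idem(G):=\Idem^1(G)$ and $\Idem^\infty(G):=\bigcup_n\Idem^n(G)$.
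\end{Def}

Blomgren, Chach\'olski, Farjoun and Segev~\cite{BCFS} proved that if $G$ is finite, then $\Idem(G)$ and $\Idem^\infty(G)$ are finite sets. If $G$ is also simple, they identified the non-trivial members of $\Idem(G)$ with the $\Aut(G)$-invariant subgroups of the Schur multiplier $H_2(G)$. They left the enumeration for other finite groups open, and gave no general estimate for the size of these sets. We know of no later progress on either problem; related work is surveyed in~\cite[Section 2]{FM}. In this paper we enumerate $\Idem(G)$ for every finite group, and we find the optimal bound for its size in terms of $|G|$.

Call a subgroup $I\subset G$ {\bf closed} if every homomorphism $I\ra G$ has its image in $I$. Following~\cite{BCFS}, let $\Hm(I)$ be $H_2(I)$ with the primes dividing $|H_1(I)|$ inverted. Beyond simple groups, automorphisms have to be replaced by projective maps from $I$ to $G$, which act on $\Hm(I)$ only partially. The subgroups of $\Hm(I)$ that are stable under this partial action are called {\bf admissible} (see Definition~\ref{def admissible}). Our first result is (see Theorem~\ref{thm classification}):

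\begin{thmA}
Let $G$ be a finite group, or a simple group, not necessarily finite, with a finite Schur multiplier. There is a bijection between $\Idem(G)$ and the set of pairs $(I,N)$, where $I$ is a closed subgroup of $G$ and $N$ is an admissible subgroup of $\Hm(I)$.
\end{thmA}

For a finite simple group admissible means invariant, and we recover \cite[Theorem C]{BCFS}. Theorem A is obtained by the method of~\cite{BCFS}, where the pairs $(I,N)$ already parametrize a larger collection of homomorphisms. What it adds is a criterion, in terms of subgroups of $G$, for deciding which pairs occur.

How many pairs can occur? Our main result is (see Sections~\ref{sec upper} and~\ref{sec lower}):

\begin{thmB}
For all sufficiently large $x$, with $t=\log_3x$:
\[3^{(t-170)^4/16}\ \leq\ \max_{|G|\leq x}|\Idem(G)|\ \leq\ \max_{|G|\leq x}|\Idem^\infty(G)|\ \leq\ 3^{t^4/16}.\]
\end{thmB}

Thus the bound $|\Idem^\infty(G)|\leq 3^{(\log_3|G|)^4/16}$, valid for all large $G$, is optimal up to replacing $|G|$ by a constant multiple, and this is so even without iterating. The proof shows that both maxima equal $3^{t^4/16-\Theta(t^3)}$. We have not tried to optimize the number $170$.

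The source of this growth is the group $\F_3^d\rtimes\Z/2$, whose multiplier $\Lambda^2\F_3^d$ has about $3^{d^4/16}$ subgroups. Almost none of them is admissible, because the group has too many endomorphisms. We show that these can be removed while enlarging the group by a bounded factor only. Counting subspaces of an exterior square goes back to Higman~\cite{Hig}, and the use of random alternating forms to Ol'shanskii~\cite{Ol}.

For the upper bound we must show that no other prime does better than $3$. Green's bound~\cite{Gr} for the multiplier handles the odd primes, but at the prime $2$ it would give an exponent almost four times too large. Refinements of it in terms of Sylow subgroups, such as~\cite{KMT}, do not help, since the Sylow subgroup may be elementary abelian. We use instead (see Section~\ref{sec two}):

\begin{thmC}
Let $G$ be a finite group with no subgroup of index $2$, whose Sylow $2$-subgroups have order $2^n$. Then the $2$-part of $|H_2(G)|$ is at most $2^{n^2/4}$. Equality occurs for every even $n$.
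\end{thmC}

With this bound the prime $2$ loses to $3$ very narrowly, by the factor $(\log_23)^3/4=0.995\ldots$ in the exponent. Theorem C and the upper bound in Theorem B depend on the classification of finite simple groups. Theorem A and the lower bound do not.

In Section~\ref{sec examples} we show that three statements which hold for finite simple groups fail for finite groups in general. Admissible subgroups need not be the invariant subgroups for any set of operators. No fixed $n$ satisfies $\Idem^n(G)=\Idem^\infty(G)$ for all $G$. Finally, an iterated cover is not determined by its source, which answers a question raised in~\cite[Section 10]{BCFS}.

\section{Cellular covers and central extensions}

In this section we fix notation and collect the facts needed later. A homomorphism $c:X\ra G$ is a {\bf generalized subgroup} if $\Hom(X,c):\Hom(X,X)\ra\Hom(X,G)$ is injective, and a {\bf cellular cover} if it is bijective. A composition of $n$ cellular covers is an {\bf $n$-iterated cover}. Two homomorphisms into $G$ are {\bf equivalent} if they differ by an isomorphism of their sources.

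\begin{prop}[{\cite[2.3, 4.2, 9.2 and Section 10]{BCFS}}]\label{prop recall}\hspace{1mm}
\begin{enumerate}
\item Taking the source gives a bijection from the equivalence classes of cellular covers of $G$ to $\Idem(G)$, and a surjection from the equivalence classes of $n$-iterated covers onto $\Idem^n(G)$.
\item A homomorphism $c:X\ra G$ is a generalized subgroup if and only if $\Ker(c)$ is central and $\Hom(X,\Ker(c))=0$.
\item An iterated cover has a central kernel and a normal image.
\end{enumerate}
\end{prop}

\begin{lemma}\label{lem closed}\hspace{1mm}
\begin{enumerate}
\item The images of the cellular covers of $G$ are exactly its closed subgroups.
\item Let $c:X\ra G$ be a cellular cover, with $X$ finite, and let $p$ be a prime dividing $|H_1(X)|$. Then $c(X)$ contains all elements of order $p$ in $G$, and $p$ does not divide $|\Ker(c)|$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $c:X\ra G$ is a cellular cover, then every homomorphism $X\ra G$ has its image in $c(X)$. Applying this to the compositions $X\onto c(X)\ra G$ shows that $c(X)$ is closed. Conversely, the inclusion of a closed subgroup is a cellular cover. For (2), use the compositions $X\onto\Z/p\ra G$ and~\ref{prop recall}(2).
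\end{proof}

A central extension $a:X\onto Y$ with kernel $K$ has a class in $H^2(Y,K)$. Its image $\mu(a)$ under the universal coefficient sequence
\[0\ra\operatorname{Ext}^1(H_1(Y),K)\ra H^2(Y,K)\xrightarrow{\mu}\Hom(H_2(Y),K)\ra0\]
is the {\bf differential} of $a$. It fits into the exact sequence (see~\cite{Ka}):
\begin{equation}\label{eq ganea}
K\otimes H_1(X)\ra H_2(X)\ra H_2(Y)\xrightarrow{\mu(a)}K\xrightarrow{\alpha}H_1(X)\ra H_1(Y)\ra0.
\end{equation}

Until the end of Section~\ref{sec classification}, {\bf $I$ is a group for which $H_1(I)$ and $H_2(I)$ are finite}. Let $S$ be the set of primes dividing $|H_1(I)|$. For any group $Y$ put $T(Y):=H_2(Y)[S^{-1}]$, so that $T(I)=\Hm(I)$. Call a central extension $a:X\onto Y$ {\bf coprime} if $H_1(X)$ is a finite $S$-group and the kernel $K$ is finite of order prime to $S$. In this case~\eqref{eq ganea} shows that $K\subset[X,X]$ and that
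\[0\ra T(X)\ra T(Y)\ra K\ra0\]
is exact. We then regard $T(X)$ as a subgroup of $T(Y)$.

\begin{lemma}\label{lem lift}
Let $a:X\onto Y$ be a coprime extension and $f:P\ra Y$ a homomorphism, where $H_1(P)$ is a finite $S$-group. Then $f$ lifts to $X$ if and only if $T(f)$ maps $T(P)$ into $T(X)$.
\end{lemma}
\begin{proof}
A lift exists if and only if the pull-back of $a$ along $f$ splits. Since $\operatorname{Ext}^1(H_1(P),K)=0$, we have $H^2(P,K)=\Hom(T(P),K)$. The class of the pull-back is the composition of $T(f)$ with $T(Y)\onto K$.
\end{proof}

For a subgroup $N\subset T(I)$, let $I_N\onto I$ be the unique central extension by $T(I)/N$ whose differential is the projection. By~\eqref{eq ganea} it is coprime and $T(I_N)=N$. For finite $I$ the next statement is~\cite[Theorem 6.6]{BCFS}.

\begin{prop}\label{prop gensub}
Each $I_N\onto I$ is a generalized subgroup. Every surjective generalized subgroup of $I$ is equivalent to exactly one of these.
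\end{prop}
\begin{proof}
The first claim follows from~\ref{prop recall}(2). Let $a:X\onto I$ be a generalized subgroup with kernel $K$, and let $e>0$ annihilate $H_1(I)$ and $H_2(I)$. Then $e$ annihilates the kernel and the cokernel of $\alpha:K\ra H_1(X)$. For $x\in H_1(X)$, choose $k\in K$ with $\alpha(k)=ex$ and put $\rho(x):=ek$. This is a well defined homomorphism $H_1(X)\ra K$, so it is zero by~\ref{prop recall}(2). Since $\rho\alpha$ is multiplication by $e^2$, both $K$ and $H_1(X)$ have finite exponent. These exponents are coprime, as $\Hom(H_1(X),K)=0$. Hence $\alpha=0$, $H_1(X)\cong H_1(I)$, and $K$ is a quotient of $H_2(I)$. Thus $a$ is coprime. By the universal coefficient sequence, it is determined up to equivalence by the kernel $T(X)$ of $T(I)\onto K$, and this kernel depends only on the equivalence class of $a$.
\end{proof}

In particular the source of an iterated cover of a finite group $G$ is finite, and all primes dividing its order divide $|G|$.

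\section{Cellular covers with a given image}\label{sec classification}

The purpose of this section is to prove Theorem A. Assume that $I$ is a subgroup of a group $G$.

A {\bf projective map} from $I$ to $G$ is a surjective homomorphism $h:I\onto J/Z$, where $J$ is a subgroup of $G$ and $Z$ is a finite central subgroup of $J$, contained in $[J,J]$, of order prime to $S$. Since $H_1(J)=H_1(J/Z)$ is a quotient of $H_1(I)$, the extension $J\onto J/Z$ is coprime. Thus $T(J)\subset T(J/Z)$, and we define:
\[D_h:=T(h)^{-1}(T(J))\subset T(I).\]
If $J\subset I$, we let $\theta_h:D_h\ra T(I)$ be the composition of $T(h):D_h\ra T(J)$ with the homomorphism induced by the inclusion $J\subset I$.

\begin{Def}\label{def admissible}
A subgroup $N\subset T(I)=\Hm(I)$ is {\bf admissible} if, for every projective map $h:I\onto J/Z$ from $I$ to $G$ with $N\subset D_h$, we have $J\subset I$ and $\theta_h(N)\subset N$.
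\end{Def}

\begin{thm}\label{thm classification}
Up to equivalence, the cellular covers of $G$ with image $I$ are the compositions $c_N:I_N\onto I\subset G$ for which $N$ is admissible. Different subgroups $N$ give inequivalent covers.
\end{thm}
\begin{proof}
By~\ref{prop recall}(2) and~\ref{prop gensub}, the homomorphisms $c_N$ represent, without repetition, the generalized subgroups of $G$ with image $I$. We have to decide when every homomorphism $f:I_N\ra G$ factors through $c_N$. Write $a:I_N\onto I$ for the projection.

Given $f$, put $J:=f(I_N)$ and $Z:=f(\Ker(a))$. As $\Ker(a)\subset[I_N,I_N]$, the induced $h:I\onto J/Z$ is a projective map. Since $f$ is a lift of $ha$ to $J$, Lemma~\ref{lem lift} gives $N\subset D_h$.

Conversely, let $h:I\onto J/Z$ be a projective map with $N\subset D_h$. By~\ref{lem lift}, $ha$ lifts to some $f:I_N\ra J$. We have $J=f(I_N)Z$, so $Z\subset[J,J]\subset f(I_N)$ and $f(I_N)=J$.

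In both cases $T(f):N\ra T(J)$ is the restriction of $T(h)$. Applying~\ref{lem lift} to $a$, we see that $f$ factors through $c_N$ if and only if $J\subset I$ and $\theta_h(N)\subset N$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Closed subgroups are normal. Under either hypothesis on $G$, every closed subgroup $I$ therefore has finite $H_1(I)$ and $H_2(I)$. Now combine~\ref{prop recall}(1), \ref{lem closed}(1) and~\ref{thm classification}.
\end{proof}

Suppose that $I=G$ is finite and simple. For a projective map $h:G\onto J/Z$, either $J=Z$, which forces $J=1$, or $J/Z\cong G$, which forces $J=G$ and $Z=1$. So the non-trivial projective maps are the automorphisms, and the admissible subgroups are the $\Aut(G)$-invariant ones.

\section{Schur multipliers at the prime two}\label{sec two}

In this section we prove Theorem C. For a finite group $A$, let $2^{\ell(A)}$ be the order of its Sylow $2$-subgroups. We use two consequences of the classification of finite simple groups.
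\begin{itemize}
\item[(a)] If $B$ is a faithful irreducible module over $\F_p$ for a finite group $Q$, then $|H^1(Q,B)|<|B|$ (see~\cite[Theorem A]{AG}).
\item[(b)] If $L$ is a non-abelian finite simple group, then $\ell(H_2(L))<\ell(L)$.
\end{itemize}
Statement (b) is read off the list of multipliers in~\cite[Section 6.1]{GLS}. The groups with $\ell(L)=2$ are among the $\mathrm{PSL}_2(q)$ and have $\ell(H_2(L))=1$. The inequality $\ell(H_2(L))>2$ occurs only for $\mathrm{PSL}_3(4)$, where the two numbers are $4$ and $6$, and for groups $\mathrm{PSL}_r(q)$ and $\mathrm{PSU}_r(q)$ with $r\geq8$. For the latter the multiplier has order $e=\gcd(r,q\mp1)$, and $e^{r-2}$ divides $|L|$.

\begin{proof}[Proof of Theorem C]
We use induction on $|G|$, the case $G=1$ being clear. Let $A$ be a minimal normal subgroup and put $Q:=G/A$, $a:=\ell(A)$ and $b:=\ell(Q)$, so that $n=a+b$. The Lyndon--Hochschild--Serre spectral sequence gives:
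\[\ell(H_2(G))\leq\ell(H_2(Q))+\ell\big(H_1(Q,H_1(A))\big)+\ell\big(H_2(A)_Q\big).\]
Since $Q$ has no subgroup of index $2$, the first term is at most $b^2/4$. It suffices to show that the second is at most $ab/2$ and the third at most $a^2/4$.
\medskip

\noindent{\bf $A$ has odd order:}\quad Both terms vanish.
\medskip

\noindent{\bf $A$ is non-abelian:}\quad Here $A=L^j$ with $L$ simple, and $H_1(A)=0$. The group $Q$ permutes the summands of $H_2(A)=H_2(L)^j$ transitively, so $H_2(A)_Q$ is a quotient of $H_2(L)$. By (b), the third term is at most $a-1\leq a^2/4$.
\medskip

\noindent{\bf $A$ is an irreducible $\F_2Q$-module:}\quad Here $\dim A=a$ and $H_2(A)=\Lambda^2A$. Let $B$ be the dual of $A$. Note that $\dim\End_Q(B)\leq a$, since $B$ is a vector space over this field.

Consider the third term. If $a\leq2$, then $\dim\Lambda^2A\leq a^2/4$. If $a=3$, then $\Lambda^2A\cong B$ has no trivial quotient. If $a\geq4$, we use that the dual of $(\Lambda^2A)_Q$ embeds in $\Hom_Q(A,B)$, whose dimension is at most $a\leq a^2/4$.

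Consider the second term. If $a=1$, it vanishes because $|H_1(Q)|$ is odd. Let $a\geq2$, and let $C$ be the kernel of the action of $Q$ on $B$. By duality and the inflation--restriction sequence:
\[\dim H_1(Q,A)=\dim H^1(Q,B)\leq\dim H^1(Q/C,B)+\dim\Hom_Q(C,B).\]
The quotient of $C$ by the common kernel of all equivariant homomorphisms $C\ra B$ is isomorphic to $B^j$ for some $j$. Therefore $\dim\Hom_Q(C,B)\leq ja\leq\ell(C)$. If $|Q/C|$ is odd, we get $\dim H_1(Q,A)\leq b\leq ab/2$. Otherwise $4$ divides $|Q/C|$, as $Q/C$ has no subgroup of index $2$. Then $b\geq2$ and $\ell(C)\leq b-2$, and (a) gives:
\[\dim H_1(Q,A)\leq a+b-2=ab/2-(a-2)(b-2)/2\leq ab/2.\]
This completes the induction.
\medskip

For equality take $G=V\rtimes\F_4^\times$ with $V=\F_4^j$, so that $n=2j$. The $2$-part of $H_2(G)$ is the space of coinvariants of $\Lambda^2_{\F_2}V$. After extending scalars to $\F_4$, the module $V$ is the sum of $j$ copies of each of the two non-trivial characters. The coinvariants thus have dimension $j^2=n^2/4$.
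\end{proof}

\section{Counting iterated cellular covers}\label{sec upper}

The aim of this section is the upper bound in Theorem B. Let $G$ be a {\bf finite} group of order $\prod p^{n_p}$. If $J\subset G$ and $p$ does not divide $|H_1(J)|$, let $M_p(J)$ be the $p$-primary part of $H_2(J)$. By Green's theorem (see~\cite{Gr, Ka}), the $p$-part of $|H_2(J)|$ is at most $p^{n_p(n_p-1)/2}$. Together with Theorem C this gives $|M_p(J)|\leq p^{\kappa_p}$, where:
\[\kappa_2:=n_2^2/4,\qquad\kappa_p:=n_p(n_p-1)/2\quad\text{for odd }p.\]

\begin{prop}\label{prop upper}
With $l:=\lfloor\log_2|G|\rfloor$:
\[|\Idem^\infty(G)|\leq|G|^l\,(l+2)^{l+1}\prod_p4^{\kappa_p}\,p^{\,\kappa_p^2/4+n_p^2}.\]
\end{prop}

We prove this by treating one prime at a time. Let $X\ra G$ be an iterated cover with image $I$ and kernel $K$. Write $K=K_p\times K_{p'}$ for the decomposition into the $p$-part and its complement, and put $X[p]:=X/K_{p'}$. Then $X$ is the fibre product over $I$ of the groups $X[p]$. Hence the cover is determined, up to equivalence, by $I$ and the equivalence classes of the homomorphisms $X[p]\ra G$.

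For $J$ as above and $N\subset M_p(J)$, let $J_{p,N}\onto J$ be the central extension by $M_p(J)/N$ whose differential is the projection. Call a subgroup of $J_{p,N}$ {\bf full} if it contains all elements of order $p$ in $M_p(J)/N$.

\begin{lemma}\label{lem full}
Let $X=X_n\ra\cdots\ra X_0=G$ be cellular covers, and let $K$ be the kernel of their composition. For each prime $p$, either $K_p=1$, or $X[p]$ is isomorphic over $G$ to a full subgroup of some $J_{p,N}$, where $J$ is the image in $G$ of one of the groups $X_i$.
\end{lemma}
\begin{proof}
We use induction on $n$. For $n=0$ we have $K=1$. Let $n>0$ and let $I$ be the image of $X$.

Suppose that $p$ does not divide $|H_1(X)|$. Then it does not divide $|H_1(I)|$, and $X[p]\onto I$ is a generalized subgroup by~\ref{prop recall}(2). Its kernel is a $p$-group, so by~\ref{prop gensub} it is equivalent to some $I_{p,N}\onto I$.

Suppose that $p$ divides $|H_1(X)|$. Let $c:X\ra X_{n-1}$ be the last cover and $K'$ the kernel of $X_{n-1}\ra G$. By~\ref{lem closed}(2), $\Ker(c)$ has order prime to $p$, and so $K_{p'}=c^{-1}(K'_{p'})$. Thus $c$ induces an embedding $X[p]\hookrightarrow X_{n-1}[p]$ over $G$. By the same lemma, its image contains all elements of order $p$ in $K'_p$. The statement for $X_{n-1}$ now implies the statement for $X$.
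\end{proof}

\begin{lemma}\label{lem count}
Fix subgroups $I\subset J$ of $G$ such that $p$ does not divide $|H_1(J)|$, and let $|M_p(J)|=p^k$. The number of pairs $(N,Y)$, where $N\subset M_p(J)$ and $Y$ is a full subgroup of $J_{p,N}$ with image $I$, is at most $4^kp^{k^2/4+n_p^2}$.
\end{lemma}
\begin{proof}
Put $M:=M_p(J)$. Let $r_i$ be the rank of $p^{i-1}M$, and put $s:=\sum_{i\geq2}r_i$. Then $r_1\geq r_2\geq\cdots$, $k=r_1+s$, and $|pM|=p^s$.

Counting reduced echelon forms shows that $\F_p^r$ has at most $2^rp^{r^2/4}$ subspaces. A subgroup $N\subset M$ is determined by $pN\subset pM$ and by $N/pN$. The latter is a subspace of the $p$-torsion of $M/pN$, which has dimension at most $r_1$. By induction on the exponent, $M$ has at most $2^kp^{\sum_{i\geq1}r_i^2/4}$ subgroups, and $pM$ has at most $2^sp^{\sum_{i\geq2}r_i^2/4}$.

Fix $N$ and put $\overline M:=M/N$. Since $Y$ is full, $C:=Y\cap\overline M$ contains the kernel of multiplication by $p$ on $\overline M$. Hence $C$ is determined by the subgroup $pC$ of $p\overline M$, which is a quotient of $pM$, and $|\overline M/C|\leq p^s$. Given $C$, the group $Y/C$ is a complement in a central extension of $I$ by $\overline M/C$. There are at most $|\Hom(I,\overline M/C)|\leq p^{sn_p}$ such complements.

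The number of pairs is therefore at most $4^kp^e$, where:
\[e=\frac{r_1^2}4+\sum_{i\geq2}\frac{r_i^2}2+sn_p\leq\frac{r_1^2}4+\frac{r_1s}2+sn_p=\frac{k^2}4-\frac{s^2}4+sn_p\leq\frac{k^2}4+n_p^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of~\ref{prop upper}]
By~\ref{prop recall}(1) it is enough to count equivalence classes of iterated covers. To such a cover we attach its image $I$ and, for each $p$ with $K_p\neq1$, a subgroup $J$ given by~\ref{lem full}. These subgroups form a chain, so they are generated by initial segments of a single sequence of $l$ elements of $G$. As at most $l$ primes divide $|G|$, there are at most $|G|^l(l+2)^{l+1}$ possibilities for these data. Once they are fixed, \ref{lem count} bounds the number of possibilities for each $X[p]\ra G$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem B]
Let $|G|\leq3^t$ and put $t_p:=n_p\log_3p$, so that $\sum t_p\leq t$. By~\ref{prop upper}:
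\[\log_3|\Idem^\infty(G)|\leq\sum_p\frac{\kappa_p^2}4\log_3p+O(t^2),\]
with an absolute implied constant. Put $\gamma:=(\log_23)^3/4$. We have $\gamma<1$, because $3^{29}<2^{46}$ and $46^3<4\cdot29^3$.

The summand for $p=2$ equals $\gamma t_2^4/16$. The summand for $p\geq5$ is at most $t_p^4/\big(16(\log_3p)^3\big)\leq\gamma t_p^4/16$. The summand for $p=3$ is at most $(t_3-\frac12)^4/16$. The whole sum is thus at most:
\[\frac1{16}\Big(\big(t_3-\tfrac12\big)^4+\gamma(t-t_3)^4\Big).\]
This is a convex function of $t_3\in[0,t]$, so its maximum is attained at an end point. Since $\gamma<1$, for large $t$ this end point is $t_3=t$. Consequently:
\[\log_3|\Idem^\infty(G)|\leq t^4/16-t^3/8+O(t^2),\]
which is less than $t^4/16$ for large $t$.
\end{proof}

\section{Rigid subspaces}\label{sec rigid}

This section contains the linear algebra behind the lower bound. Let $V:=\F_3^d$, $\Lambda:=\Lambda^2V$ and $m:=160$. For $f\in\End(V)$ write $\hat f:=\Lambda^2f$. Given linear forms $\beta_0,\beta_1,\ldots,\beta_m$ on $\Lambda$, put:
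\[W:=\Ker(\beta_1)\cap\cdots\cap\Ker(\beta_m).\]

\begin{Def}
A subspace $N\subset W$ is {\bf rigid} if the conditions
\begin{equation}\label{eq rigid}
\hat f(N)\subset W,\qquad\beta_0(\hat f\omega)=\varepsilon\beta_0(\omega)\quad\text{for all }\omega\in N,
\end{equation}
where $f\in\End(V)$ and $\varepsilon=\pm1$, imply that $f=\pm1$.
\end{Def}

\begin{prop}\label{prop rigid}
For all sufficiently large $d$, the forms $\beta_0,\ldots,\beta_m$ can be chosen so that $W$ has at least $3^{(d-1)^4/16}$ rigid subspaces.
\end{prop}

The proof needs an estimate showing that if $f$ is far from the scalars, then so is $\hat f$. Put $r(f):=\min_{\lambda\in\F_3}\rk(f-\lambda)$.

\begin{lemma}\label{lem rank}
Let $d\geq50$ and $\rk(f)>d/10$. Then $\rk(y\hat f+z)\geq r(f)d/25$ for all $(y,z)\in\F_3^2\setminus\{(0,0)\}$.
\end{lemma}
\begin{proof}
If $y=0$, the rank is $\binom d2$. If $z=0$, it is $\binom{\rk(f)}2\geq r(f)(d-10)/20$. In both cases the inequality holds. It remains to consider $\hat f-\nu$ with $\nu\neq0$.

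Choose $x_1,\ldots,x_j\in V$, with $j$ maximal, such that $x_1,fx_1,\ldots,x_j,fx_j$ are linearly independent. Let $U$ be the span of these $2j$ vectors and $U'$ a complement of $U$. By maximality, $fv\in U+\langle v\rangle$ for all $v\in U'$. The map $U'\ra V/U\cong U'$ induced by $f$ is therefore a scalar $\lambda$. The image of $f-\lambda$ then lies in $U+fU$, which has dimension at most $3j$. Hence $r(f)\leq3j$.

Put $X:=\langle x_1,\ldots,x_j\rangle$. For $x\in X$ and $v\in V$, the projection $\Lambda\ra\Lambda^2(V/fX)$ sends $(\hat f-\nu)(x\wedge v)$ to $-\nu\,\bar x\wedge\bar v$. Since $X$ embeds in $V/fX$ and $j\leq d/2$, we get:
\[\rk(\hat f-\nu)\geq\binom j2+j(d-2j)\geq\frac{j(d-2)}4\geq\frac{r(f)(d-2)}{12}\geq\frac{r(f)d}{25}.\qedhere\]
\end{proof}

\begin{proof}[Proof of~\ref{prop rigid}]
Put $b:=\lfloor\frac12\binom d2\rfloor=d^2/4-O(d)$. Choose $\beta_1,\ldots,\beta_m$ independently and uniformly at random. Then choose a uniformly random $b$-dimensional subspace $N\subset W$. Finally choose $\beta_0$ uniformly, independently of the previous choices. We claim that $N$ is rigid with probability tending to $1$ as $d\ra\infty$. We will use that there are at most $3^{2rd}$ endomorphisms of $V$ of rank at most $r$, since each is a product of a $d\times r$ and an $r\times d$ matrix.
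\medskip

\noindent{\bf Maps with $\rk(f)\leq d/10$:}\quad There are at most $3^{d^2/5}$ of them. The kernel of $\hat f-\varepsilon$ lies in the image of $\hat f$, which has dimension at most $d^2/200$. Thus $\dim(\hat f-\varepsilon)N\geq b-d^2/200$. Condition~\eqref{eq rigid} requires $\beta_0$ to vanish on this space. The probability that it holds for some such $f$ and some $\varepsilon$ is at most $2\cdot3^{d^2/5+d^2/200-b}$, which tends to $0$.
\medskip

\noindent{\bf Maps with $\rk(f)>d/10$ and $f\neq\pm1$:}\quad Fix such an $f$ and put $r:=r(f)\geq1$. Let $U_i$ be the span of the forms $\beta_1,\beta_1\hat f,\ldots,\beta_i,\beta_i\hat f$, with $U_0=0$. Call an index $i\in\{1,\ldots,m\}$ {\bf deficient} if $\dim U_i<\dim U_{i-1}+2$, that is, if $\beta_i(y\hat f+z)\in U_{i-1}$ for some $(y,z)\neq(0,0)$.

By~\ref{lem rank}, the form $\beta_i(y\hat f+z)$ is uniformly distributed over a space of dimension at least $rd/25$. So, whatever $\beta_1,\ldots,\beta_{i-1}$ are, the conditional probability that $i$ is deficient is at most $8\cdot3^{2m-rd/25}$. The probability that at least $78$ indices are deficient is then at most:
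\[2^m\big(8\cdot3^{2m-rd/25}\big)^{78}\leq C\,3^{-3rd},\]
where $C$ is an absolute constant. At most $3^{2rd+1}$ maps have $r(f)=r$. Summing over $r\geq1$, we find that with probability $1-O(3^{-d})$ every $f$ under consideration has at most $77$ deficient indices.

Assume that $\beta_1,\ldots,\beta_m$ have this property. For each $f$ we then have $\dim U_m\geq2\cdot83=m+6$. The forms vanishing on $W$ make up a space of dimension at most $m$. Hence six of the forms $\beta_i\hat f$ have linearly independent restrictions to $W$. If $\hat f(N)\subset W$, these six forms vanish on $N$. With $w:=\dim W$, this has probability:
\[\prod_{i=0}^{b-1}\frac{3^{w-6}-3^i}{3^w-3^i}\leq3^{-6b}.\]
The probability that it happens for some $f$ is at most $3^{d^2-6b}$, which tends to $0$. This proves the claim.
\medskip

It follows that, for large $d$ and some choice of $\beta_0,\ldots,\beta_m$, at least half of the $b$-dimensional subspaces of $W$ are rigid. Since $w\geq\binom d2-m$, the number of these subspaces is at least:
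\[3^{b(w-b)}\geq3^{d^4/16-d^3/8-O(d^2)}.\]
For large $d$ this exceeds $2\cdot3^{(d-1)^4/16}$.
\end{proof}

\section{Groups with many cellular covers}\label{sec lower}

We now turn rigid subspaces into cellular covers, keeping the notation of Section~\ref{sec rigid}. The construction uses the Mathieu group $M_{10}$, of order $720$. We need the following facts about it (see~\cite{ATLAS}, where it is denoted by $A_6.2_3$).
\begin{itemize}
\item $A_6$ is its only proper non-trivial normal subgroup, and has a trivial centralizer.
\item All its involutions lie in $A_6$.
\item There is a {\bf central} extension $H=3.M_{10}$ of $M_{10}$ by a group $Z$ of order $3$, in which the preimage $A=3.A_6$ of $A_6$ is perfect.
\end{itemize}
The last fact reflects that the Sylow $3$-normalizer in $M_{10}$ is $\F_3^2\rtimes Q_8$ with $Q_8\subset\mathrm{SL}_2(3)$. We identify $Z$ with $\F_3$.

Let $F$ be the set $V\times\Lambda$ with the multiplication:
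\[(v,\omega)(v',\omega')=\big(v+v',\ \omega+\omega'+\tfrac12v\wedge v'\big).\]
This is a $3$-group with $[F,F]=\Lambda$. Each $f\in\End(V)$ induces the endomorphism $(v,\omega)\mapsto(fv,\hat f\omega)$ of $F$. Let $A$ act trivially on $F$, and let the elements of $H\setminus A$ act by $(v,\omega)\mapsto(-v,\omega)$. Define:
\[\Gamma:=F\rtimes H.\]
The subgroup $A$ is normal in $\Gamma$, and $\Lambda\times Z$ is central. The group $\Gamma$ is generated by $H$ and the elements $(v,0)$. Each $(v,0)$ is its own commutator with an element of $H\setminus A$. Thus $\Gamma$ is generated by the conjugates of $H$, and $H_1(\Gamma)=\Z/2$.

For a subspace $N\subset W$ put:
\[\widetilde N:=\{(\omega,\beta_0(\omega))\ |\ \omega\in N\}\subset\Lambda\times Z,\qquad\Gamma_N:=\Gamma/\widetilde N,\qquad G:=\Gamma_W.\]
Since $\widetilde N\cap H=1$, we may regard $H$ as a subgroup of each $\Gamma_N$. Note that:
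\begin{equation}\label{eq order}
|G|\leq|H|\cdot3^{d+m}=720\cdot3^{d+161}<3^{d+167}.
\end{equation}

\begin{prop}\label{prop covers}
If $N$ is rigid, then the projection $c:\Gamma_N\onto G$ is a cellular cover. Different rigid subspaces give inequivalent covers.
\end{prop}
\begin{proof}
The kernel of $c$ is a central $3$-group and $H_1(\Gamma)=\Z/2$. Therefore two homomorphisms $\Gamma\ra\Gamma_N$ which agree after composing with $c$ are equal. This shows that $c$ is a generalized subgroup. It also shows that an equivalence $\Gamma_{N'}\cong\Gamma_N$ over $G$ commutes with the projections from $\Gamma$, which forces $N'=N$.

Let $\varphi:\Gamma\ra G$ be a homomorphism which is trivial on $\widetilde N$. We must show that the induced homomorphism $\Gamma_N\ra G$ factors through $c$. Let $P$ be the image of $F\times Z$ in $G$. It is a normal $3$-subgroup with $G/P=M_{10}$. The group $G/A$ is solvable, of order twice a power of $3$. As $A$ is perfect, $\varphi(A)\subset A$. As $A$ is quasisimple, $\varphi(A)$ is either trivial or equal to $A$.
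\medskip

\noindent{\bf $\varphi(A)=1$:}\quad In this case $|\varphi(H)|\leq2$. An involution of $G$ maps into $A_6\subset M_{10}$, so it lies in $PA$. Since $PA/A$ is a $3$-group, it lies in $A$. Thus $\varphi(H)\subset A$. Since $\Gamma$ is generated by the conjugates of $H$, we get $\varphi(\Gamma)\subset A$. The homomorphism $c$ maps $A\subset\Gamma_N$ isomorphically onto $A\subset G$, which gives the required factorization.
\medskip

\noindent{\bf $\varphi(A)=A$:}\quad In this case $\varphi(F)$ centralizes $A$, and so $\varphi(F)\subset P$. The group $H$ has no normal subgroup of order $2$, so $\varphi(H)\neq A$. Hence $\varphi(H)/A$ and $H/A$ are both Sylow $2$-subgroups of $G/A$. Inner automorphisms of $G$ lift to $\Gamma_N$, and we may therefore assume that $\varphi(H)=H$. Then $\varphi$ restricts to an automorphism $\sigma$ of $H$. It preserves $A$, and acts on $Z$ as multiplication by some $\varepsilon=\pm1$.

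Write the elements of $P$ as pairs $(v,\xi)$ with $v\in V$ and $\xi\in(\Lambda\times Z)/\widetilde W$. The inverse of $(v,\xi)$ is $(-v,-\xi)$, while an element of $H\setminus A$ conjugates it to $(-v,\xi)$. So the elements of $P$ inverted by $H\setminus A$ are exactly the pairs $(v,0)$. It follows that $\varphi(v,0)=(fv,0)$ for some function $f:V\ra V$. This function is linear, since it is induced by the homomorphism $F\ra P\ra V$.

The maps $f$ and $\sigma$ together define an endomorphism $\Phi$ of $\Gamma$. Its composition with the projection $\Gamma\onto G$ agrees with $\varphi$ on generators, and so equals $\varphi$. On $\Lambda\times Z$ we have $\Phi(\omega,z)=(\hat f\omega,\varepsilon z)$. The assumption $\varphi(\widetilde N)=1$ means that $\Phi(\widetilde N)\subset\widetilde W$, and this is exactly condition~\eqref{eq rigid}. By rigidity $f=\pm1$. Thus $\hat f=1$, and~\eqref{eq rigid} gives $\varepsilon\beta_0(\omega)=\beta_0(\omega)$ for $\omega\in N$. So $\Phi$ fixes $\widetilde N$ pointwise and induces an endomorphism of $\Gamma_N$, which is the required factorization.
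\end{proof}

\begin{proof}[Proof of the lower bound in Theorem B]
Put $d:=\lfloor t\rfloor-167$ and choose the forms $\beta_i$ as in~\ref{prop rigid}. By~\eqref{eq order}, $|G|\leq3^t$. By~\ref{prop covers} and~\ref{prop recall}(1):
\[|\Idem(G)|\geq3^{(d-1)^4/16}\geq3^{(t-170)^4/16}.\qedhere\]
\end{proof}

\section{Explicit examples}\label{sec examples}

We finish with three examples in which finite groups behave differently from finite simple groups. The subgroups invariant under a set of endomorphisms are always closed under intersections. The first example therefore shows that the partial action in Theorem A cannot be replaced by an action by endomorphisms.

\begin{prop}
Let $I=G$ be the double cover of $\mathrm{PSL}_3(4)$. There are two admissible subgroups of $\Hm(G)$ whose intersection is not admissible.
\end{prop}
\begin{proof}
Let $E$ be the universal central extension of $\mathrm{PSL}_3(4)$. Its center is $U\times\Z/3$, where $U=(\Z/4)^2$. There is an automorphism $\psi$ of $E$ which acts on $U$ with order $3$ and without non-zero fixed points. The six cyclic subgroups of order $4$ in $U$ form two $\Aut(E)$-orbits, which give rise to the two different fourfold covers $4_1.\mathrm{PSL}_3(4)$ and $4_2.\mathrm{PSL}_3(4)$. These orbits are thus also the $\psi$-orbits (see~\cite{ATLAS} and~\cite[6.3.1]{GLS}).

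We have $G=E/N_0$, where $N_0=U_0\times\Z/3$ and $U_0$ has index $2$ in $U$. The differential identifies $\Hm(G)$ with $N_0$, and $G_N$ with $E/N$. A non-trivial homomorphism $E\ra G$ is surjective, and is the composition of an automorphism of $E$ with the projection. By~\ref{thm classification}, $N\subset N_0$ is admissible if and only if $\sigma(N)\subset N_0$ implies $\sigma(N)=N$ for all $\sigma\in\Aut(E)$.

The subgroup $2U$ is admissible, being characteristic. A cyclic subgroup $C\subset U_0$ of order $4$ is admissible too. Indeed, the three members of its orbit have different images in $U/2U$, so only $C$ lies in $U_0$. However $C\cap2U$ has order $2$, and $\psi$ moves it to a different subgroup of $2U\subset N_0$.
\end{proof}

For finite simple groups $\Idem^\infty(G)=\Idem^2(G)$, by~\cite[Theorem D]{BCFS}. In general there is no uniform bound on the number of iterations needed.

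\begin{prop}
For every $k\geq1$ there is a finite solvable group $G$ for which $\Idem^k(G)\neq\Idem^\infty(G)$.
\end{prop}
\begin{proof}
Let $p_i:=3$ for odd $i$ and $p_i:=5$ for even $i$. Put $G_1=V_1:=\Z/3$ and $G_i:=V_i\rtimes G_{i-1}$, where $V_i$ is a faithful irreducible $\F_{p_i}G_{i-1}$-module. Such a module exists because $V_{i-1}$ is the only minimal normal subgroup of $G_{i-1}$ and its order is prime to $p_i$. Let $n:=2k+2$ and $G:=G_n$. The non-trivial normal subgroups of $G$ are the groups $L_j:=V_jV_{j+1}\cdots V_n$. It follows that, for $j<n$, the group $L_{j+1}$ has no non-trivial quotient which is a $p_j$-group, so it is closed in $L_j$. Hence the abelian group $L_n$ belongs to $\Idem^\infty(G)$.

Let $X_k\ra\cdots\ra X_0=G$ be cellular covers with $X_k\neq1$. All the $X_i$ are non-trivial solvable $\{3,5\}$-groups. We show by induction that the image of $X_i$ in $G$ contains $L_{2i+1}$. Assume this for some $i<k$. Choose a prime $p$ dividing $|H_1(X_{i+1})|$, and $s\in\{2i+2,2i+3\}$ with $p_s=p$. Let $Y$ and $Y_1$ be the preimages of $V_s$ and $V_{s-1}$ in $X_i$.

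The group $Y$ is a central extension of an elementary abelian $p$-group, and $p$ is odd. So $y\mapsto y^p$ is a homomorphism from $Y$ to the center of $X_i$. It is invariant under conjugation by $Y_1$, and hence trivial on $[Y,Y_1]$. By~\ref{lem closed}(2), the image of $X_{i+1}$ in $X_i$ contains $[Y,Y_1]$. Its image in $G$ then contains $[V_s,V_{s-1}]=V_s$. This image is normal by~\ref{prop recall}(3), so it contains $L_s\supset L_{2i+3}$. This completes the induction.

The image of $X_k$ thus contains the non-abelian group $L_{n-1}$, and consequently $L_n\notin\Idem^k(G)$.
\end{proof}

In~\cite[Section 10]{BCFS} it is shown that an iterated cover of a finite simple group is determined, up to equivalence, by its source. Whether this holds for other groups is left open there. It does not.

\begin{prop}
The group $G=A_5\times\mathrm{SL}_2(7)$ has two inequivalent $2$-iterated covers with source $\Z/2$.
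\end{prop}
\begin{proof}
There is no non-trivial homomorphism $\mathrm{SL}_2(5)\ra\mathrm{SL}_2(7)$, since $5$ does not divide $336$. There is none from $\mathrm{SL}_2(7)$ to $A_5$, since $7$ does not divide $60$. The universal central extension $\mathrm{SL}_2(5)\onto A_5$ is a cellular cover. Hence $\mathrm{SL}_2(5)\onto A_5\subset G$ and $\mathrm{SL}_2(7)\subset G$ are cellular covers. Each of $\mathrm{SL}_2(5)$ and $\mathrm{SL}_2(7)$ has a unique involution, so its center $\Z/2$ is a closed subgroup. Of the two resulting $2$-iterated covers $\Z/2\ra G$, the first is trivial and the second is injective.
\end{proof}

\end{document}
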